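# A short proof of the Lotay–Sá Earp theorem on the heterotic G₂ system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotay and Sá Earp constructed approximate solutions of the heterotic G₂ system on contact Calabi–Yau 7-manifolds by a long calculation with $7\times7$ curvature matrices. We give a short proof of their theorem. Cyclicity of the trace reduces the Bianchi identity to the trace of one rank-one map, and the instanton estimate follows from scaling. The same argument determines exactly which parameters in their family of connections give solutions.

## 1. The theorem

Let $(V,g_V,J,\omega,\Omega)$ be a Calabi–Yau 3-orbifold. Thus $J$ and $\Omega$ are parallel, $\omega=g_V(J\cdot,\cdot)$, and $\frac16\omega^3=\frac14\operatorname{Re}\Omega\wedge\operatorname{Im}\Omega$. Let $\pi:K\to V$ be a contact Calabi–Yau 7-manifold over $V$, that is, a circle (orbi)bundle with smooth total space and a connection form $\eta$ satisfying $d\eta=\omega$.

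We identify $E=\pi^*TV$ with $\ker\eta$ and omit pullbacks from the notation. Let $A$ be the pullback to $E$ of the Levi-Civita connection of $V$, and let $F$ be its curvature. All our computations are local and can be made over orbifold charts of $V$.

For $\varepsilon>0$, put $e_0=\varepsilon\eta$ and let $\nu$ be the vertical vector field with $e_0(\nu)=1$. Then $K$ has the G₂-structure
$$
\varphi=e_0\wedge\omega+\operatorname{Re}\Omega,\qquad
\psi=*\varphi=\tfrac12\omega^2-e_0\wedge\operatorname{Im}\Omega ,
$$
with metric $g=e_0^2+g_V$ and volume form $\mathrm{vol}=\frac16e_0\wedge\omega^3$. Its torsion forms are defined by
$$
d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+*\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi,
$$
where $\tau_2\wedge\psi$, $\tau_3\wedge\varphi$ and $\tau_3\wedge\psi$ vanish. The heterotic G₂ system relates them to a scalar $\lambda$, a dilaton $\mu$ and a flux $H$ by
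$$
\tau_0=\tfrac37\lambda,\qquad \tau_1=\tfrac12d\mu,\qquad \tau_2=0,\qquad
H=\tfrac{\lambda}{14}\varphi-\tfrac12d\mu^\sharp\lrcorner\,\psi-\tau_3. \tag{1}
$$

Put $H_\varepsilon=-\varepsilon^2\eta\wedge\omega+\varepsilon\operatorname{Re}\Omega$. We regard 3-forms as $TK$-valued 2-forms using $g$. A metric connection is determined by its torsion. The connection $\theta^{\delta,k}_{\varepsilon,m}$ of [LS] is the $g$-metric connection on $TK$ with torsion
$$
H^{\delta,k}_{\varepsilon,m}=\Big(1-k-\frac{km}2\Big)\varepsilon\,\omega\otimes\nu+\frac{km\varepsilon}{2}\,e_0\wedge\omega+k\delta H_\varepsilon. \tag{2}
$$
In [LS], $\nu$ is written as its metric dual $\varepsilon\eta$. We recover the matrix description used there in §4.

**Theorem 1** (Lotay–Sá Earp [LS, Theorem 1], with explicit parameters). *Given any $\alpha'>0$, set*
$$
\delta=0,\qquad m=-2,\qquad k=3+\frac{8}{(\alpha')^3},\qquad \varepsilon=\frac{\alpha'}{k}.
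$$
*Then the following hold.*

- **(i)** *The structure $\varphi$ is coclosed and satisfies (1) with $\lambda=2\varepsilon$, constant $\mu$, and $H=H_\varepsilon$.*
- **(ii)** *The connection $A$ is a G₂-instanton: $F\wedge\psi=0$.*
- **(iii)** *The connection $\theta=\theta^{\delta,k}_{\varepsilon,m}$, with torsion (2), has curvature $R$ satisfying $|R\wedge\psi|_g\le c\,(\alpha')^2$ for an absolute constant $c$.*
- **(iv)** *The heterotic Bianchi identity holds: $dH_\varepsilon=\frac{\alpha'}4(\operatorname{tr}F\wedge F-\operatorname{tr}R\wedge R)$.*
- **(v)** *As $\alpha'\to0$, we have $\varepsilon\to0$ and $k\to\infty$.*

The statement in [LS] prints $\lambda=\varepsilon/2$. This is a misprint: the value $\tau_0=\frac67\varepsilon$ found there forces $\lambda=2\varepsilon$, which is also the value used there to compute $H_\varepsilon$.

### Previous work

The theorem, the ansatz and the idea of taking $k$ large with $k\varepsilon$ small are due to Lotay and Sá Earp. Their proof [LS, §§3–4 and Appendix A] is the only one I know. It writes the curvature as a sum of five block matrices in an adapted coframe. It then evaluates their wedge products with $\psi$ and the traces of all their pairwise products.

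These solutions are used in [SGLS] to construct approximate coupled G₂-instantons. Galdeano and Stecker [GS] find approximate solutions on related Sasakian geometries with a different choice of connections. For exact solutions in other settings, see [GS], [BFM] and the references there.

### What is new

We replace the matrix calculation by Lemma 2, whose proof uses little beyond cyclicity of the trace. The complete proof of Theorem 1 is in §§2–3 and uses no result of [LS]. Parts (i) and (ii) are routine and are proved essentially as before.

Section 4 is not needed for the theorem. It applies the same lemma to all $(\delta,m)$, finds exactly which values work, and corrects the anomaly formula of [LS].

Lemma 2 is an elementary instance of Chern–Simons transgression [CS]. A similar cancellation underlies the expression of the Nieh–Yan form as a difference of Pontryagin forms [CZ].

## 2. A trace identity

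Extend $A$ to $TK=\mathbb R\nu\oplus E$ by declaring $\nu$ parallel, and extend $J$ by $J\nu=0$. This does not change $\operatorname{tr}F\wedge F$. Since $A$ has holonomy in $\mathrm{SU}(3)$,
$$
d_AJ=0,\qquad [F,J]=0,\qquad \operatorname{tr}(JF)=0,\qquad \operatorname{tr}J^2=-6. \tag{3}
$$
We write the wedge product of endomorphism-valued forms by juxtaposition. Cyclicity of the trace reads $\operatorname{tr}(ab)=(-1)^{\deg a\,\deg b}\operatorname{tr}(ba)$.

**Lemma 2.** *Let $h$ be an $\operatorname{End}(TK)$-valued 1-form with $d_Ah=0$, and let $s\in\mathbb R$. The curvature $R$ of $A+h+s\eta J$ satisfies*
$$
R=F+s\omega J+h^2+s\eta\wedge[J,h], \tag{4}
$$
$$
\operatorname{tr}R^2-\operatorname{tr}F^2=2s\,\omega\wedge\operatorname{tr}(Jh^2)-6s^2\omega^2. \tag{5}
$$

*Proof.* The curvature of $A+a$ is $F+d_Aa+a^2$, which gives (4). Put $P=F+s\omega J$, and note that $P$ commutes with $J$.

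The last term of (4) contributes nothing to $\operatorname{tr}R^2$, because $\eta\wedge\eta=0$ and
$$
\operatorname{tr}(P[J,h])=\operatorname{tr}([P,J]h)=0,\qquad
\operatorname{tr}(h^2[J,h])=\operatorname{tr}(h^2Jh)-\operatorname{tr}(h^3J)=0 .
$$
Next, $Fh-hF=d_A^2h=0$. Moving a 1-form past a 3-form under the trace changes the sign, so
$$
\operatorname{tr}(Fh^2)=\operatorname{tr}(hFh)=-\operatorname{tr}(Fh^2),\qquad \operatorname{tr}h^4=-\operatorname{tr}h^4 .
$$
Both traces therefore vanish. What remains is
$$
\operatorname{tr}R^2=\operatorname{tr}P^2+2s\,\omega\wedge\operatorname{tr}(Jh^2),
$$
and $\operatorname{tr}P^2=\operatorname{tr}F^2-6s^2\omega^2$ by (3). ∎

## 3. Proof of Theorem 1

**(i)** The forms $\omega$ and $\Omega$ are closed, $de_0=\varepsilon\omega$, and $\omega\wedge\Omega=0$. Hence $d\psi=0$ and $d\varphi=\varepsilon\omega^2$. So $\tau_1=\tau_2=0$, and
$$
*d\varphi=2\varepsilon\,e_0\wedge\omega=\tfrac67\varepsilon\,\varphi+\tfrac27\varepsilon\,\gamma,
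\qquad\text{where }\ \gamma=4e_0\wedge\omega-3\operatorname{Re}\Omega .
$$
We have $\gamma\wedge\varphi=0$ and $\gamma\wedge\psi=(12-12)\,\mathrm{vol}=0$. Thus $\tau_0=\frac67\varepsilon$ and $\tau_3=\frac27\varepsilon\gamma$. So (1) holds with $\lambda=2\varepsilon$, constant $\mu$, and $H=\frac\varepsilon7(\varphi-2\gamma)=H_\varepsilon$.

**(ii)** The curvature $F$ takes values in $\mathfrak{su}(3)$. By pair symmetry of the Riemann tensor of $V$, its 2-form components also lie in $\mathfrak{su}(3)$, so they are primitive $(1,1)$-forms. Such forms wedge to zero with $\omega^2$ and with $\operatorname{Im}\Omega$, hence with $\psi$.

**(iii)** Define an $\operatorname{End}(TK)$-valued 1-form $S$ by
$$
S(X)\nu=JX,\qquad S(X)Y=-\omega(X,Y)\,\nu\quad\text{for }Y\in E .
$$
Identify $TK$ with $\pi^*(\mathbb R\oplus TV)$ using $\nu$. Then $S$ is the pullback of a parallel $\operatorname{End}(\mathbb R\oplus TV)$-valued 1-form on $V$. The Levi-Civita connection of $V$ is torsion-free, so $d_AS=0$. For the same reason, the torsion of the metric connection $A$ on $TK$ has no $E$-component, and it equals $de_0\otimes\nu=\varepsilon\,\omega\otimes\nu$.

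Put $t=k\varepsilon/2$ and
$$
\theta=A+t\,(S-e_0J).
$$
The definition of $S$ gives, for all $X,Y,Z\in TK$,
$$
g\big(S(X)Y-e_0(X)JY,\,Z\big)=-(e_0\wedge\omega)(X,Y,Z). \tag{6}
$$
Hence $\theta$ is metric and has torsion $\varepsilon\,\omega\otimes\nu-k\varepsilon\,e_0\wedge\omega$. This is (2) with $\delta=0$ and $m=-2$, so $\theta=\theta^{0,k}_{\varepsilon,-2}$.

Apply Lemma 2 with $h=tS$ and $s=-t\varepsilon$. By (4) and (ii),
$$
R\wedge\psi=-t\varepsilon\,(\omega\wedge\psi)J+t^2\big(S^2-e_0\wedge[J,S]\big)\wedge\psi .
$$
Take a $g$-orthonormal frame consisting of $\nu$ and an $\mathrm{SU}(3)$-frame of $E$. In it, the components of $e_0,\omega,\psi,J$ and $S$ are absolute constants. Since $t=\alpha'/2$ and $\varepsilon<\alpha'/3$, we obtain $|R\wedge\psi|_g\le c\,(\alpha')^2$.

**(iv)** For $X,Y\in E$, the endomorphism $JS(X)S(Y)$ is the map $Z\mapsto\omega(Y,Z)X$. Its trace is $-\omega(X,Y)$. Antisymmetrising in $X,Y$ and using $S(\nu)=0$, we get
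$$
\operatorname{tr}(JS^2)=-2\omega. \tag{7}
$$
Now (5) gives
$$
\operatorname{tr}R^2-\operatorname{tr}F^2=(4t^3\varepsilon-6t^2\varepsilon^2)\,\omega^2
=2t^2(k-3)\,\varepsilon^2\omega^2=\frac4{\alpha'}\,\varepsilon^2\omega^2 .
$$
Since $dH_\varepsilon=-\varepsilon^2\omega^2$, this is the Bianchi identity.

**(v)** This is immediate from the formulas for $k$ and $\varepsilon$. ∎

## 4. The whole family

**Proposition 3.** *Let $\delta,m\in\mathbb R$, and put $n=1-\delta+m$ and $q=(\delta-1)(3\delta+1)$. For all $k,\varepsilon>0$, the curvature $R$ of $\theta^{\delta,k}_{\varepsilon,m}$ satisfies*
$$
\operatorname{tr}R^2-\operatorname{tr}F^2=\tfrac12k^2\varepsilon^4\,n\,(kq-3n)\,\omega^2. \tag{8}
$$
*Positive functions $k(\alpha')$ and $\varepsilon(\alpha')$ satisfying (i)–(v), with $c$ allowed to depend on $\delta$ and $m$, exist if and only if $nq>0$.*

*Proof.* Define $N$ by $g(N(X)Y,Z)=\operatorname{Re}\Omega(X,Y,Z)$. Like $S$, it is the pullback of a parallel form, so $d_AN=0$.

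Adding a 1-form $a$ to a connection adds $a(X)Y-a(Y)X$ to its torsion. For the $\mathfrak{so}(TK)$-valued forms $S+e_0J$, $S-e_0J$ and $N$, the added terms are respectively $-2\omega\otimes\nu$, $-2e_0\wedge\omega$ and $2\operatorname{Re}\Omega$. With $t=k\varepsilon/2$, comparison with (2) gives
$$
\begin{aligned}
\theta^{\delta,k}_{\varepsilon,m}
&=A+t\Big[\big(1+\tfrac m2\big)(S+e_0J)+\big(\delta-\tfrac m2\big)(S-e_0J)+\delta N\Big]\\
&=A+t\big[(1+\delta)S+\delta N\big]+tn\varepsilon\,\eta J .
\end{aligned}
$$
This agrees with the expression $A+t(B+\delta C+me_0\mathcal I)$ in [LS], whose matrices represent $B=S+e_0J$, $C=S-e_0J+N$ and $\mathcal I=J$. Lemma 2 applies with $h=t[(1+\delta)S+\delta N]$ and $s=tn\varepsilon$.

Let $X,Y\in E$. Since $\Omega$ has type $(3,0)$, we have $JN(X)=-N(JX)$. Also
$$
\operatorname{tr}N(X)^2=-2\,|X\lrcorner\operatorname{Re}\Omega|^2=-4|X|^2 .
$$
Polarising gives $\operatorname{tr}(JN(X)N(Y))=4g(JX,Y)$, so $\operatorname{tr}(JN^2)=8\omega$.

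The mixed traces $\operatorname{tr}(JSN)$ and $\operatorname{tr}(JNS)$ vanish, because $S$ interchanges $\mathbb R\nu$ and $E$, while $J$ and $N$ preserve them. Together with (7), this gives
$$
\operatorname{tr}(Jh^2)=t^2\big(8\delta^2-2(1+\delta)^2\big)\omega=2t^2q\,\omega ,
$$
and (8) follows from (5).

The Bianchi identity is therefore equivalent to
$$
\alpha'k^2\varepsilon^2\,(knq-3n^2)=8. \tag{9}
$$
As $\alpha'$ and $k$ are positive, this forces $nq>0$. Conversely, if $nq>0$, take
$$
k=\frac{3n^2+8(\alpha')^{-3}}{nq},\qquad \varepsilon=\frac{\alpha'}k .
$$
Then (9) and (v) hold. Parts (i) and (ii) hold for every $\varepsilon$. Finally, $t=\alpha'/2$ and $\varepsilon<\frac{q}{3n}\alpha'$, so (4) gives $|R\wedge\psi|_g=O(t\varepsilon+t^2)=O((\alpha')^2)$ as in §3. ∎

**Comparison with [LS].** In our notation, the formula at the end of [LS, §4.3] has $k^2\delta^2(1+\delta)^2+n(kq-3)$ where (8) has $n(kq-3n)$. There are two sources for the difference.

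1. In [LS, §4.1], a factor $n$ is lost when the term $-\frac32k^2\varepsilon^4n^2\omega^2$ is combined with the next one.
2. The term $k^2\delta^2(1+\delta)^2$ would be the contribution of $\operatorname{tr}h^4$, which vanishes. It arises from the value $\operatorname{tr}(Q_+^\delta)^2=-8\delta^2\omega^2$ in [LS, §4.3]. That value counts only one of two diagonal blocks of equal trace, and should be $-16\delta^2\omega^2$.

Three parameter regimes are proposed in [LS, §4.4]. The first has $n=0$, so $\operatorname{tr}R^2=\operatorname{tr}F^2$ and the Bianchi identity fails. The second ($\delta=0$, $m<-1$) and third ($\delta=-1$, $m>-2$) have $nq>0$, and Proposition 3 recovers both with corrected constants.
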